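\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\ett{\mathbf 1}
\newcommand\av[1]{\langle#1\rangle}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\cM{\mathcal M}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\cB{\mathcal B}

\title{Asymptotics of the discrepancy in interval splitting with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Points are placed successively in $[0,1]$. At each step $k\ge2$ uniform
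candidates are drawn, and we keep the one in the longest gap (the max-$k$
process) or the one in the shortest gap (the min-$k$ process). The points are
known to be equidistributed. We find the rate, for every $k$:
\begin{enumerate}
\item[(i)] for max-$k$, the empirical process converges to a positive multiple
of a Brownian bridge, so the discrepancy of $n$ points has order exactly
$n^{-1/2}$;
\item[(ii)] for min-$k$, the discrepancy is almost surely $n^{-\kappa+o(1)}$,
where $\kappa=\bigl(\sqrt{2+1/(k-1)}-\sqrt2\bigr)^2$. For two choices,
$\kappa=5-2\sqrt6\approx0.101$.
\end{enumerate}
In both cases the distribution of the gap lengths converges with error at most
$n^{-1/2+o(1)}$. The proofs carry Janson's method for fluctuations of branching
processes over to this interacting system.
\end{abstract}

\maketitle

\section{Introduction}

Place points $\xi_1,\xi_2,\dots$ in $[0,1]$ as follows. The first $n$ points
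cut $[0,1]$ into $n+1$ \emph{gaps}. Draw $k$ independent uniform candidates,
where $k\ge2$ is fixed. In the \emph{max-$k$ process}, $\xi_{n+1}$ is the
candidate that lies in the longest gap; in the \emph{min-$k$ process}, it is the
one in the shortest gap. If that gap contains several candidates, we take the
first. These processes stem from a question of Benjamini. They were introduced by
Maillard and Paquette \cite{MP1} as a geometric version of the power of two
choices \cite{ABKU}.

Maillard and Paquette \cite{MP1} proved that the distribution of the rescaled gap
lengths converges, and asked whether the points are equidistributed. This was
proved by Junge \cite{Junge} for max-2 and some related rules, and then for a
general class of rules in \cite{MP2}. These results leave open the question of
how evenly the points are spread, and thus of what is gained or lost by the
choice. We answer it by finding the size of the discrepancy
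\begin{equation}\label{Dn}
 D_n:=\frac1n\sup_{0\le\alpha\le1}|S_n(\alpha)|,\qquad
 S_n(\alpha):=\#\{i\le n:\xi_i\le\alpha\}-n\alpha .
\end{equation}
As far as we know, its order has not been found before for any $k\ge2$. The case
$k=1$ is Donsker's theorem. The closest other result is by Pyke and van Zwet
\cite{PvZ}, who found a Brownian bridge limit for Kakutani's process, where the
longest of all gaps is split. Rules that use the positions of the earlier points,
and not only the gap lengths, can achieve $D_n=n^{-1}(\log n)^{O(1)}$; see
\cite{DFGR}.

Theorems \ref{Tmax} and \ref{Tmin} show that the two processes behave quite
differently. Choosing the longest gap does not change the order $n^{-1/2}$.
Choosing the shortest gap gives a much larger discrepancy, with an exponent that
is irrational already for $k=2$.

The method comes from Janson's paper \cite{Janson} on Crump--Mode--Jagers
processes. There the fluctuation is written as a sum of martingale differences,
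each carried forward by a deterministic linear operator. If this operator
forgets a perturbation faster than the inverse square root of the population
size, then the latest terms dominate and the limit is normal. If it forgets more
slowly, then the earliest terms dominate. Related results are known for
non-lattice and multi-type processes \cite{IKM,KKM} and for fragmentation trees
\cite{JN}.

In all these papers the individuals reproduce independently. Our gaps do not,
since the rate at which a gap is split depends on its rank among all gaps. We
use Janson's decomposition with the operator obtained by freezing the gap
distribution at its limit; this is the tagged fragment semigroup of \cite{MP2}.
Two things then have to be done. First, there is no explicit characteristic
equation, so the rate of forgetting must be found by other means
(Section \ref{Sprel}). Second, the interaction gives an extra term in the
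decomposition. For max-$k$ its obvious bound is as large as the Gaussian term,
and a cancellation is needed (Sections \ref{Sgaps} and \ref{Spfmax}).

\begin{remark}
Some finer questions remain open. We give a formula for the variance in
Theorem \ref{Tmax}, but we do not prove that it is smaller than for independent
points. In Theorem \ref{Tmin} we do not identify the factor $n^{o(1)}$; we
expect it to be of order $(\log n)^{-3/2}$.
\end{remark}

\section{Assumptions and main results}\label{Smain}

Throughout, $k\ge2$ is an integer. Let
\[
 \Psi(v):=v^k\quad\text{(max-$k$)},\qquad
 \Psi(v):=1-(1-v)^k\quad\text{(min-$k$)},
\]
and $\psi:=\Psi'$. By \cite{MP1}, there is a continuously differentiable
probability distribution function $F$ on $(0,\infty)$ such that
\begin{equation}\label{Feq}
 F'(x)=x\int_x^\infty z^{-1}\dd\Psi(F(z)),\qquad x>0.
\end{equation}
It is the limit of the size-biased distribution of the rescaled gap lengths, but
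we use only its existence. Define
\[
 G:=1-F,\qquad \chi:=\psi\circ F,\qquad R(x):=x\chi(x),\qquad \iota(x):=1/x .
\]
Let $U$ be uniform on $(0,1)$. The \emph{cell process} of \cite{MP2} is the
Markov process on $(0,\infty)$ that grows exponentially with rate 1, and jumps
from $x$ to $x\sqrt U$ at rate $R(x)$. Its generator is
\begin{equation}\label{L}
 Lf(x)=xf'(x)+R(x)\bigl(Kf(x)-f(x)\bigr),\qquad Kf(x):=\int_0^12uf(ux)\dd u .
\end{equation}
Denote its semigroup by $P_\tau$, and put $\varphi_\tau(x):=xP_\tau\iota(x)$ and
\begin{equation}\label{Sigma}
 \Sigma_\tau(x):=\E\bigl(\varphi_\tau(Ux)+\varphi_\tau((1-U)x)-\varphi_\tau(x)\bigr)^2 .
\end{equation}

\begin{theorem}\label{Tmax}
For the max-$k$ process, $n^{-1/2}S_n\dto\sigma B$ in $D[0,1]$, where $B$ is a
standard Brownian bridge and
\begin{equation}\label{sigma}
 \sigma^2=\int_0^\infty e^{\tau}\int_0^\infty\Sigma_\tau(x)\dd\Psi(F(x))\dd\tau
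 \in(0,\infty).
\end{equation}
In particular, $\sqrt n\,D_n\dto\sigma\max_\alpha|B(\alpha)|$.
\end{theorem}

\begin{theorem}\label{Tmin}
For the min-$k$ process, almost surely,
\begin{equation}\label{kappa}
 \frac{\log D_n}{\log n}\to-\kappa,\qquad
 \kappa:=\Bigl(\sqrt{2+\tfrac1{k-1}}-\sqrt2\Bigr)^2 .
\end{equation}
\end{theorem}

Let $F^{(n)}(x)$ be the total length of the gaps of length at most $x/n$ when
$n$ points have been placed.

\begin{theorem}\label{Tgaps}
For both processes and every $\eps>0$, almost surely,
\[
 \int_0^\infty|F^{(n)}(x)-F(x)|\,x^{-2}\dd x=O(n^{-1/2+\eps}).
\]
\end{theorem}

The theorems and their proofs show the following.
\begin{itemize}
\item For max-$k$, the fluctuations come from the last steps: the first $\eta n$
points give a share of the asymptotic variance that vanishes as $\eta\to0$. For
min-$k$, $S_n/n$ is determined by about $n^\eta$ initial points, for any fixed
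$\eta>0$, up to an error that is polynomially smaller than $D_n$; see
\eqref{main}.
\item For min-$k$, the gap lengths converge much faster than the positions. The
rule corrects a global excess of long gaps, but it does not see where they are.
\item The exponent $\kappa$ is not explained by a single long gap. The longest
gap is $O(n^{-1/k+\eps})$ by Lemma \ref{Lmom}, while $\kappa<1/(2k)$.
\end{itemize}

\begin{example}
For min-2, $\kappa=5-2\sqrt6\approx0.1010$, and for min-3,
$\kappa=\frac92-2\sqrt5\approx0.0279$. As $k\to\infty$, $\kappa\sim1/(8k^2)$.
\end{example}

\begin{example}
As a check on \eqref{sigma}, take $k=1$. Then $R(x)=x$ and
$L(\iota-1)=-(\iota-1)$. Hence $\varphi_\tau(x)=x+e^{-\tau}(1-x)$ and
$\Sigma_\tau=e^{-2\tau}$, which gives $\sigma=1$, as it should.
\end{example}

\subsection{More notation}
For min-$k$, let $\kappa$ be given by \eqref{kappa}, and
\[
 \theta:=\frac1{k-1},\qquad \beta:=\sqrt{4+2\theta}-2,\qquad
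 \gamma:=\frac{\theta-\beta}{2+2\theta}.
\]
Then $0<\beta<\frac12$, $2\kappa=\beta^2$ and $\theta=2\beta+\kappa$. Thus
$\gamma\ge(\beta+\kappa)/4>\kappa$. For max-$k$, let $\theta:=\infty$,
$\beta:=1$, $\gamma:=\frac12$, and let $\kappa\in(\frac12,\frac23)$ be given by
Lemma \ref{Lmax} below. So $\kappa>\gamma$ for max-$k$ and $\kappa<\gamma$ for
min-$k$. In both cases,
\[
 w(x):=x^{-1}+x^\beta,\qquad \|f\|_w:=\sup|f|/w,\qquad \av f:=\int f\dd F .
\]
A dot denotes differentiation with respect to $y=\log x$. We let $\pi:=\dot F$,
so $\mathrm dF=\pi\dd y$.

We let the points arrive according to a Poisson process of rate 1, starting at
time $t=1$ with the single gap $[0,1]$. At time $t$ there are $N_t$ gaps $I$,
a.s.\ of distinct lengths. Their scaled lengths are $x_I:=t|I|$, and
\[
 F_t(x):=\sum_I|I|\ett\{x_I\le x\},\qquad G_t:=1-F_t .
\]
The gap $I$ is split, at a uniform point, at rate
\begin{equation}\label{rate}
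 p_t(I)=\Psi(F_t(x_I))-\Psi(F_t(x_I-))\le k|I| .
\end{equation}

$C$ and $c$ are positive constants that may vary, and $\|\cdot\|_m$ is the norm
in $L^m(\PP)$. For random $X_t$ and deterministic $Y_t$, we write $X_t\prec Y_t$
or $X_t=O_\prec(Y_t)$ if $\|X_t\|_m\le C_{m,\eps}t^\eps Y_t$ for all $m\ge1$ and
$\eps>0$, uniformly in any other parameters. Such bounds can be multiplied and
integrated. They are preserved by taking the maximum of polynomially many
variables. By the Borel--Cantelli lemma, they imply $X_n=O(n^\eps Y_n)$ a.s.\
along the integers.

For a martingale $M$ starting at 0, let $M^*:=\sup|M|$. We use the standard
inequalities \cite{LLP}, for $m\ge2$,
\begin{equation}\label{BDG}
 \|M^*\|_m\le C_m\bigl\|[M]^{1/2}\bigr\|_m,\qquad
 \|M^*\|_m\le C_m\bigl\|V(M)^{1/2}+\sup|\Delta M|\bigr\|_m,
\end{equation}
where $[M]$ is the quadratic variation and $V(M)$ the predictable one.

\section{Preliminaries}\label{Sprel}

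\begin{lemma}\label{LF}
We have $\av\iota=1$ and, for some $c_0>0$,
\begin{equation}\label{pi}
 F'(x)=c_0x\exp\Bigl(-\int_0^x\chi\Bigr),\qquad \dot\pi=(2-R)\pi,\qquad
 |\chi'(x)|\le Cx^{-2}.
\end{equation}
\begin{enumerate}
\item[(i)] For max-$k$, $\dot R\ge R$. As $x\to\infty$, $R(x)\sim kx$ and $F'$
decays exponentially.
\item[(ii)] For min-$k$, $r:=R/(2+\theta)$ satisfies $0<r<1$ and
$r(1-r)\le\dot r\le r$. As $x\to\infty$, $r\to1$ and $\dot r\to0$. Moreover,
$G(x)\le Cx^{-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide \eqref{Feq} by $x$. Integration gives $\av\iota=1$, and differentiation
gives $(F'/x)'=-\chi F'/x$. This proves the first two formulas in \eqref{pi}.
For max-$k$, $\chi$ increases to $k$, and the other claims follow.

For min-$k$, $R=kxG^{k-1}$. Let $h:=\pi/(\theta G)$. Then $\dot r=r\nu$ and
$\dot h=h\lambda$, where $\nu:=1-h$ and $\lambda:=2+\theta h-(2+\theta)r$. Hence
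\[
 \dot\nu=-h\lambda,\qquad \dot\lambda=\theta h\lambda-(2+\theta)r\nu .
\]
As $y\to-\infty$, $r,h\to0$, so initially $\nu,\lambda>0$. They cannot vanish
simultaneously, since $(r,h)=(1,1)$ is an equilibrium. If $\nu$ vanishes first,
then from there on $\nu\le0$ and $\lambda$ increases. Thus $r$ is bounded and
$h\to\infty$, so eventually $\dot h\ge\theta h^2/2$, and $h$ explodes. This is
impossible. If $\lambda$ vanishes first, then from there on $\nu>0$ and
$\lambda$ decreases. Thus $h$ decays exponentially in $y$, which contradicts
$\theta\int h\dd y=-\log G(\infty)=\infty$.

So $\nu,\lambda>0$ everywhere. Therefore $r$ and $h$ are increasing and bounded,
and they converge to the equilibrium $(1,1)$. Next, $\omega:=\log(h/r)$ tends to
0 and satisfies $\dot\omega=(1-r)+(1+\theta)(h-r)$. If $\omega\ge0$ at some
point, then $\omega$ is strictly increasing from there on, a contradiction.
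Hence $h<r$, and $r(1-r)\le\dot r\le r$. Finally, $G=(R/kx)^\theta$ and
$\chi'=-Rh/x^2$.
\end{proof}

Since $Kx^p=\frac2{2+p}x^p$, the operator $K$ is bounded for $\|\cdot\|_w$, and
$Lw\le Cw$. Thus $P_\tau w\le e^{C\tau}w$. Let $\|f\|_w<\infty$. Conditioning on
the first jump shows that $\tau\mapsto P_\tau f(xe^{-\tau})$ is absolutely
continuous, with
\begin{equation}\label{back}
 \frac{\mathrm d}{\mathrm d\tau}\bigl[P_\tau f(xe^{-\tau})\bigr]
 =\bigl[R\,(K-1)P_\tau f\bigr](xe^{-\tau}).
\end{equation}
Note also that $g=Kf$ satisfies $\dot g=2(f-g)$ a.e.

Let $f$ be bounded, $f_\tau:=P_\tau f$ and $g:=Kf_\tau$. We translate the
variable $y$ by $\tau$ and use \eqref{back} and \eqref{pi}. This gives
\begin{align}
 \tfrac{\mathrm d}{\mathrm d\tau}\av{f_\tau}&=\av{Rg-2f_\tau}
 =-\int\tfrac{\mathrm d}{\mathrm dy}(\pi g)\dd y=0,\label{inv}\\
 \tfrac{\mathrm d}{\mathrm d\tau}\av{f_\tau^2}
 &=-\av{(R+2)f_\tau^2}+2\av{Rf_\tau g}
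 =-\tfrac14\av{(R+2)\dot g^2}.\label{energy}
\end{align}
The last step uses $\av{(R+2)g^2}=4\av{f_\tau g}$, which follows by integrating
the derivative of $\pi g^2$. By \eqref{inv}, $F$ is invariant for $P_\tau$.

\begin{lemma}\label{Lmax}
For max-$k$, there is $\kappa\in(\frac12,\frac23)$ such that, for all measurable
$f$ and all $\tau\ge0$,
\[
 \|P_\tau f-\av f\|_w\le Ce^{-\kappa\tau}\|f\|_w .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: decay in $L^2(F)$.}
Let $f$ be bounded, and let $f_\tau$ and $g$ be as above. Put
\[
 J_0:=\av{\dot g^2},\qquad J_1:=\av{R\dot g^2},\qquad
 J:=\min_c\av{R(g-c)^2}.
\]
Since $f_\tau=g+\dot g/2$, an integration by parts gives
\begin{equation}\label{var}
 \Var_F(f_\tau)\le\min_c\av{(f_\tau-c)^2}=\tfrac12J+\tfrac14J_0 .
\end{equation}
Let $\mathrm d\mu:=R\pi\dd y$. If $\dot u>0$ and $\int u\dd\mu=0$, then
\begin{equation}\label{poinc}
 J\le\int\frac{\dot g(y)^2}{\dot u(y)}\Bigl(\int_y^\infty u\dd\mu\Bigr)\dd y .
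\end{equation}
This is a known bound, cf.\ \cite{CW}. To see it, write $J$ as a double integral
of $(g(y_2)-g(y_1))^2$, and bound this square by
$(u(y_2)-u(y_1))\int_{y_1}^{y_2}\dot g^2/\dot u$.

First take $u=1-2/R$. Then $\int_y^\infty u\dd\mu=\pi(y)$ by \eqref{pi}, and
$\dot u\ge2/R$ because $\dot R\ge R$. Hence $J\le J_1/2$.

Next take $u=x-\bar x$, where $\bar x$ is the $\mu$-mean of $x$. Then
$\int_y^\infty u\dd\mu\le Cx\pi$. For large $x$ this holds because
$xR\pi\le-2\frac{\mathrm d}{\mathrm dy}(x\pi)$ when $R\ge6$. For small $x$ it
holds because the integral is at most $\bar x\mu(-\infty,y)\le Cx^3$. Hence
$J\le CJ_0$.

Insert $J\le(1-\eps)J_1/2+\eps CJ_0$ in \eqref{var}. For a small $\eps>0$ we
obtain
\[
 \Var_F(f_\tau)\le(1-\eps)\tfrac14(J_1+2J_0).
\]
By \eqref{energy}, $\Var_F(f_\tau)\le e^{-2\kappa_0\tau}\Var_F(f)$ with
$2\kappa_0=1/(1-\eps)>1$. This extends to all $f\in L^2(F)$ by density. Fix
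$\kappa$ with $\frac12<\kappa<\min(\kappa_0,\frac23)$.

\emph{Step 2: decay in $L^1(F)$.}
Let $|f|\le w$. The part of $f$ on $\{x>e^{-\tau}\}$ has norm at most
$C(1+\tau)^{1/2}$ in $L^2(F)$. The rest has norm at most $Ce^{-\tau}$ in
$L^1(F)$. Hence
\begin{equation}\label{L1}
 \av{|P_\tau f-\av f|}\le Ce^{-\kappa\tau}.
\end{equation}

\emph{Step 3: the weighted bound.}
We split the generator as in \cite{GMM}. Let $v:=x^{-1}+\eta x$. If $\eta>0$ is
small, then $\dot v-Rv\le-\frac34v$ everywhere, since $\{R\le\frac74\}$ is
bounded. Moreover,
\[
 Lv=(R-1)x^{-1}+\eta(1-R/3)x\le-\tfrac34v
\]
outside some compact interval $H\subset(0,\infty)$. Let $P^0_\tau$ be the
semigroup of the cell process killed at its first jump from a point of $H$. Its
generator is $L-\ett_HRK$, so $P^0_\tau v\le e^{-3\tau/4}v$. By the Markov
property,
\[
 P_\tau f=P^0_\tau f+\int_0^\tau P^0_s\bigl(\ett_HRKP_{\tau-s}f\bigr)\dd s .
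\]
Since $F'(z)\ge cz$ for $z\le\max H$, we have $\|\ett_HRKf\|_w\le C\av{|f|}$ for
every $f$. The lemma follows by applying the last display to $f-\av f$ and using
\eqref{L1}.
\end{proof}

\begin{lemma}\label{Lmin}
For min-$k$, $P_\tau\iota$ is decreasing and
$\|P_\tau\iota-1\|_w\le Ce^{-\kappa\tau}$. Conversely, for every $\eps>0$ there
are $0<x_1<x_2$ and $c>0$ such that
\begin{equation}\label{lower}
 P_\tau\iota(x_1)-P_\tau\iota(x_2)\ge ce^{-(\kappa+\eps)\tau},\qquad\tau\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We differentiate the semigroup, a device used for similar processes in
\cite{Mon}. Since $R$ and $\dot R$ are bounded, iteration of \eqref{back} gives a
convergent series for $P_\tau\iota$, which may be differentiated termwise. The
$y$-derivative of $R(K-1)f$ is $-R\dot f+(R-\dot R/2)K\dot f$. Consequently,
\begin{equation}\label{deriv}
 \tfrac{\mathrm d}{\mathrm dy}P_\tau\iota=-\widetilde P_\tau\iota,
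\end{equation}
where $\widetilde P_\tau$ has generator
$\widetilde Lh=\dot h-Rh+(R-\dot R/2)Kh$. Since $0\le\dot R\le R$, this is a
sub-Markov semigroup. In particular, $P_\tau\iota$ is decreasing.

\emph{Upper bound.}
Let $b:=-1+(1+\beta)r$, and let $v>0$ solve $\dot v=bv$. We have $r=O(x)$ at 0,
and $\int^\infty(1-r)\dd y<\infty$ because $\dot r\ge r(1-r)$. Hence
$v\asymp w$. Put $h:=v+\dot v/2$. Then $h\asymp w$ and $Kh=v$. Write
$R_\infty:=2+\theta=2+2\beta+\kappa$, and recall that $2\kappa=\beta^2$. Then
\begin{align*}
 \frac2v(\widetilde Lh+\kappa h)
 &=\dot b+b^2+(2+\kappa-R)b+2\kappa-\dot R\\
 &=\dot b-\dot R+(b-\beta)^2+R_\infty(1-r)b\\
 &=-(R_\infty-1-\beta)\bigl(\dot r+(1+\beta)(1-r)^2\bigr)+\beta R_\infty(1-r)\\
 &\le(1-r)\bigl(1+\beta-(1-\beta)R_\infty\bigr)\le0 .
\end{align*}
Here we used $\dot r\ge r(1-r)$, and then $R_\infty\ge2+2\beta$ and
$\beta<\frac12$. Thus $\widetilde P_\tau h\le e^{-\kappa\tau}h$, and so
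$\widetilde P_\tau\iota\le Ce^{-\kappa\tau}w$. Integrating \eqref{deriv}, we get
$|P_\tau\iota(x)-P_\tau\iota(1)|\le Ce^{-\kappa\tau}w(x)$. The upper bound
follows, because $\av w<\infty$ and $\av{P_\tau\iota}=1$.

\emph{Lower bound.}
Take $\lambda\in(2,R_\infty)$, and $y_0$ such that $R-\dot R/2\ge\lambda$ for
$y\ge y_0$. Let $Y$ be the L\'evy process with drift 1 and downward jumps at rate
$\lambda$, the jumps being exponential with mean $\frac12$. Let $A$ be the event
that $Y$ stays in $[y_0,y_0+3l]$ until time $\tau$. Comparing jump rates, and
using $R\le R_\infty$, we find
\[
 \widetilde P_\tau\iota(e^y)\ge e^{-(R_\infty-\lambda)\tau}e^{-y_0-3l}\PP_y(A).
\]
The Laplace exponent $z-\lambda z/(2+z)$ of $Y$ has its minimum at
$z=\sqrt{2\lambda}-2$, with value $-(\sqrt\lambda-\sqrt2)^2\ge-\kappa$. After
exponential tilting by this $z$, the process has mean 0 and finite positive
variance. Let $l$ be large, and start the tilted process in the middle third of
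$[y_0,y_0+3l]$. By Donsker's theorem, it stays in the interval for time $l^2$ and
ends in the middle third with probability at least $c$, independent of $l$. By
the Markov property,
\[
 \PP_y(A)\ge c_le^{-\kappa\tau-C\tau/l^2},\qquad y\in[y_0+l,y_0+2l].
\]
Choose $\lambda$ close to $R_\infty$ and then $l$ large. Integration of
\eqref{deriv} over the middle third gives \eqref{lower}.
\end{proof}

\section{The gap lengths}\label{Sgaps}

Let $x_t^*:=\max_Ix_I$, $\rho_t:=\max_Itp_t(I)$ and $j_t:=\max_I|I|w(x_I)$.

\begin{lemma}\label{Lmom}
If $0<p<\theta$ and $m\ge1$, then $\|\int x^p\dd F_t\|_m\le C$. Furthermore,
\begin{equation}\label{apriori}
 x_t^*\prec t^{1/(1+\theta)},\qquad\rho_t\prec1,\qquad j_t\prec t^{-2\gamma},
 \qquad\int w\dd F_t\prec1 .
\end{equation}
(For max-$k$, the first bound means $x^*_t\prec1$.) For min-$k$, also
\begin{equation}\label{tail}
 \int x^\theta\dd F_t\prec1,\qquad\sup_xxG_t(x-)^{k-1}\prec1 .
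\end{equation}
The same bounds hold for the suprema over the times in $[t,2t]$.
\end{lemma}

\begin{proof}
Let $Q_t:=\sum_I|I|^{1+p}$, which decreases in $t$. Given the present gaps, let
$Y$ be the length of the gap containing a uniform point, and $Z$ the length of
the next gap to be split. Then $Q_t=\E Y^p$, and $Q_t$ has drift
$-\frac p{2+p}\E Z^{1+p}$. We claim that
\[
 \E Z^{1+p}\ge cQ_t^{1+1/p}.
\]
For max-$k$ this follows from Jensen's inequality, since $Z$ dominates $Y$
stochastically. For min-$k$,
$\PP(Y>z)=\PP(Z>z)^{1/k}\le(z^{-1-p}\E Z^{1+p})^{1/k}$. The claim follows by
integration, since $(1+p)/k>p$.

For $0\le\delta\le Q$ we have $Q^m-(Q-\delta)^m\ge Q^{m-1}\delta$. Hence
\[
 \tfrac{\mathrm d}{\mathrm dt}\E Q_t^m\le-c\E Q_t^{m+1/p}
 \le-c(\E Q_t^m)^{1+1/(pm)} .
\]
Thus $\|Q_t\|_m\le Ct^{-p}$, which is the first assertion.

For min-$k$, $\int x^\theta\dd F_t\le t^{\theta-p}\int x^p\dd F_t$, because
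$x_I\le t$. Letting $p\uparrow\theta$ and using Markov's inequality, we get
\eqref{tail}. The bound on $x_t^*$ follows in both cases from
$(x_t^*)^{1+p}\le t\int x^p\dd F_t$. For $\rho_t$, use $tp_t(I)\le kx_I$ for
max-$k$, and $tp_t(I)\le kx_IG_t(x_I-)^{k-1}$ for min-$k$. Finally,
$j_t=t^{-1}(1+(x^*_t)^{1+\beta})$ and
$\int w\dd F_t=N_t/t+\int x^\beta\dd F_t$. The suprema are handled by the
monotonicity of $Q_t$ and $N_t$.
\end{proof}

We next compare $A_t(\ell):=F_t(t\ell)$ with $F(t\ell)$. Splitting a gap of
length $z>\ell$ increases $A_t(\ell)$ by at most $2\ell$, and by $\ell^2/z$ on
average. Hence $A_t(\ell)$ has drift
\[
 \ell^2\int_{(\ell,\infty)}z^{-1}\dd\Psi(A_t(z))=\cB[\Psi(A_t)](\ell),
\]
where $\cB\Phi(\ell):=-\ell\Phi(\ell)+\ell^2\int_\ell^\infty z^{-2}\Phi(z)\dd z$.
By \eqref{Feq}, $F(t\ell)$ solves the corresponding deterministic equation. Thus
$E_t(\ell):=A_t(\ell)-F(t\ell)$ satisfies
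\begin{equation}\label{E}
 \mathrm dE_t=\cB[a_tE_t]\dd t+\mathrm dM_t,\qquad
 a_t(\ell):=\int_0^1\psi\bigl(F(t\ell)+vE_t(\ell)\bigr)\dd v\in[0,k],
\end{equation}
where each $M_t(\ell)$ is a martingale. We use the norm
$\|E\|_*:=\int_0^\infty\ell^{-2}|E(\ell)|\dd\ell$. Maillard and Paquette
\cite{MP1} discovered that the deterministic evolution does not expand this norm.
The next lemma adds the noise to their argument.

\begin{lemma}\label{LE}
$\sup_{s\le t}\|E_s\|_*\prec t^{1/2}$. In particular,
$\int x^{-2}|F_t-F|\dd x\prec t^{-1/2}$.
\end{lemma}

\begin{proof}
Consider $s\in[t,2t]$, with $M$ restarted from 0 at time $t$. The function
$Y_s:=E_s-M_s$ has time derivative $\cB[a_sE_s]$. By Fubini's theorem,
\begin{equation}\label{contr}
 \frac{\mathrm d}{\mathrm ds}\|Y_s\|_*
 \le\int\ell^{-1}a_s\bigl(|E_s|-E_s\sgn Y_s\bigr)\dd\ell
 \le2\int\ell^{-1}a_s|M_s|\dd\ell .
\end{equation}
We have $M_s(\ell)=0$ for $\ell\ge x_t^*/t$. For smaller $\ell$, the supremum of
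$\ell a_s(\ell)$ over $\ell$ and $s$ is $O_\prec(1/t)$. For max-$k$ this follows
from \eqref{apriori}. For min-$k$ it follows from \eqref{tail} and Lemma
\ref{LF}, since $a_s(\ell)\le k\max(G_s,G)(s\ell)^{k-1}$. Hence
\begin{equation}\label{block}
 \sup_{t\le s\le2t}\|E_s\|_*\le\|E_t\|_*+O_\prec(1)\,\|M^*\|_* .
\end{equation}

The jumps of $A_s(\ell)$ lie in $[0,2\ell]$ and sum to at most 1. Thus
\begin{equation}\label{Ml}
 [M(\ell)]\le2\ell .
\end{equation}
The number of these jumps is at most $N_{2t}$. They occur at rate at most
$2k\ell N_s$ by \eqref{rate}, so there are none, except with probability
$O(t^2\ell)$. By \eqref{BDG} and the Cauchy--Schwarz inequality,
\[
 \|M^*(\ell)\|_m\le C\min\bigl(\ell^{1/2},\
 \ell t^{1/2}\min(1,t^2\ell)^{1/(2m)}\bigr).
\]
Use the first bound for $\ell>1/t$ and the second for $\ell\le1/t$. This gives
$\|M^*\|_*\prec t^{1/2}$. Since $\|E_1\|_*\le2$, the lemma follows by summing
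\eqref{block} over dyadic blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgaps}]
Let $T_n$ be the arrival time of $\xi_n$. Since
$\|F(t\,\cdot)-F(t'\,\cdot)\|_*=|t-t'|$, the integral in the theorem is at most
$n^{-1}(\|E_{T_n}\|_*+|T_n-n|)$. Now use Lemma \ref{LE} and
$T_n-n=O(n^{1/2+\eps})$ a.s.
\end{proof}

\begin{lemma}\label{Lrate}
We have
\begin{align*}
 \Lambda^0_t&:=\sum_I\bigl|p_t(I)-|I|\chi(x_I)\bigr|\prec t^{-1/2},\\
 \Lambda_t&:=\sum_I|I|w(x_I)\bigl|tp_t(I)-R(x_I)\bigr|\prec t^{-\gamma}.
\end{align*}
\end{lemma}

\begin{proof}
Let $q_t$ and $q$ be the quantile functions of $F_t$ and $F$. Then $p_t(I)$ is
the integral of $\psi=\chi\circ q$ over $\{v:q_t(v)=x_I\}$, an interval of length
$|I|$. Since $\chi$ is monotone,
\[
 \Lambda^0_t\le\int_0^1|\chi(q(v))-\chi(q_t(v))|\dd v
 =\int_0^\infty|F_t-F|\,|\chi'|\dd x .
\]
This is $O_\prec(t^{-1/2})$ by \eqref{pi} and Lemma \ref{LE}.

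Each term of $\Lambda_t$ is $1+x_I^{1+\beta}$ times the corresponding term of
$\Lambda_t^0$. For max-$k$ we are done, since $x^*_t\prec1$. For min-$k$, let
$X:=t^{1/(2+2\theta)}$. The terms with $x_I\le X$ sum to
$O_\prec(X^{1+\beta}t^{-1/2})$. The others sum to at most
$C(1+\rho_t)\int_{x>X}x^\beta\dd F_t\prec X^{\beta-\theta}$, by \eqref{tail}.
Both bounds equal $t^{-\gamma}$.
\end{proof}

For max-$k$ we also need that $F_t-F$ is nearly constant on short intervals.

\begin{lemma}\label{Lmod}
For max-$k$, $\sup_x|F_t(x)-F(x)|\prec t^{-1/2}$ and
\[
 \sup_{|x-x'|\le t^{-1/3}}\bigl|(F_t-F)(x')-(F_t-F)(x)\bigr|\prec t^{-2/3}.
\]
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. Both $G_t(t^\eps)$ and $G(t^\eps)$ are $O_\prec(1/t)$, so
it suffices to consider $E_t(\ell)$ for $\ell\le2t^{\eps-1}$. In this proof,
$\prec$ may also hide a factor $t^{C\eps}$, which is harmless since $\eps$ is
arbitrary. Because $A_s$ is monotone and $F'$ is bounded, it suffices to prove
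the bounds for each $\ell$, or each pair, in a grid of mesh $t^{-2}$. We use the
following elementary fact:
\begin{equation}\label{damp}
 \text{if }Y_s=Y_1-\int_1^sb_uY_u\dd u+Z_s\text{ with }b\ge0,
 \text{ then }\sup|Y|\le|Y_1|+2\sup|Z| .
\end{equation}

Let $H_s(\ell):=\ell^2\int_\ell^\infty z^{-2}a_sE_s\dd z$. By \eqref{E}, the
drift of $E_s(\ell)$ is $-\ell a_s(\ell)E_s(\ell)+H_s(\ell)$. By Lemma \ref{LE},
$|H_s(\ell)|\le k\ell^2\|E_s\|_*\prec t^{-3/2}$ for $s\le t$. The bound
\eqref{Ml} holds also on $[1,t]$, so $M^*(\ell)\prec t^{-1/2}$. Further,
$E_1(\ell)=O(\ell^2)$. Hence \eqref{damp} gives
\begin{equation}\label{supE}
 \sup_{s\le t}\ \sup_{\ell\le2t^{\eps-1}}|E_s(\ell)|\prec t^{-1/2}.
\end{equation}

Now let $0<\ell'-\ell\le2t^{-4/3}$ and $Y_s:=E_s(\ell')-E_s(\ell)$. The drift of
$Y_s$ is $-\ell'a_s(\ell')Y_s$ plus
\[
 -\ell'\bigl(a_s(\ell')-a_s(\ell)\bigr)E_s(\ell)-(\ell'-\ell)a_s(\ell)E_s(\ell)
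 +H_s(\ell')-H_s(\ell).
\]
By \eqref{supE}, $a_s(\ell')-a_s(\ell)\prec t^{-1/3}$. Also
$|H_s'(z)|\le2kz\|E_s\|_*+k|E_s(z)|\prec t^{-1/2}$ for $z\in[\ell,\ell']$. So the
displayed terms are $O_\prec(t^{-11/6})$, and their integral over $[1,t]$ is
$O_\prec(t^{-5/6})$.

The jumps of $Y$ are at most $2\ell'$ in size. They occur only when a gap with
length in $(\ell,\ell']$ is created or split. This happens at rate at most
\[
 2k(\ell'-\ell)N_s+k\bigl(A_s(\ell')-A_s(\ell)\bigr)\prec t^{-1/3}.
\]
By \eqref{BDG}, the martingale part of $Y$ is $O_\prec(t^{-2/3})$. Now
\eqref{damp} gives $Y_t\prec t^{-2/3}$.
\end{proof}

\section{A martingale}\label{Smart}

For a bounded function $\zeta$ on $[0,1]$ and a function $f$ on $(0,\infty)$,
define
\[
 X_t(\zeta,f):=\sum_If(x_I)\int_I\zeta .
\]
Let $\zeta_\alpha:=\ett_{[0,\alpha]}-\alpha$, and let
$Z_t(\alpha):=S_{N_t-1}(\alpha)$ be the sum of $\zeta_\alpha$ over the points
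present at time $t$. Then
\begin{equation}\label{ZX}
 Z_t(\alpha)=tX_t(\zeta_\alpha,\iota-1)+O(1).
\end{equation}

Fix $1\le t_0\le t$, and assume $|\zeta|\le1$. We allow two kinds of $\zeta$: a
deterministic step function with a bounded number of jumps, or a function that
is determined at time $t_0$ and is constant on each gap present then. For
max-$k$, let $f$ be any deterministic function with $\|f\|_w\le1$. For min-$k$,
let $f=\iota$. Put $f_s:=P_{\log(t/s)}f-\av f$. By Lemmas \ref{Lmax} and
\ref{Lmin},
\begin{equation}\label{fs}
 |f_s|\le C(s/t)^\kappa w,\qquad t_0\le s\le t .
\end{equation}

Consider the process $X_s(\zeta,f_s)$. By \eqref{back}, between the splits it
changes at the rate
\[
 -\frac1s\sum_IR(x_I)\,(K-1)f_s(x_I)\int_I\zeta .
\]
When $I$ is split at the relative position $U$, the process jumps by some amount
$W_s(I,U)$. Since $xw(x)$ is increasing,
\begin{equation}\label{W}
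 |W_s(I,U)|\le C(s/t)^\kappa|I|w(x_I).
\end{equation}
If $\zeta$ is constant on $I$, then $\E W_s(I,U)=(K-1)f_s(x_I)\int_I\zeta$, where
the mean is over $U$. Compensating the jumps, we obtain the analogue of the
decomposition in \cite{Janson}:
\begin{equation}\label{dec}
 X_t(\zeta,f-\av f)=X_{t_0}(\zeta,f_{t_0})+\cM+\cD+\cR .
\end{equation}
Here $\cM$ is the final value of a martingale, the compensated sum of the jumps
$W_s$. The term
\begin{equation}\label{D}
 \cD:=\int_{t_0}^t\sum_I\bigl(sp_s(I)-R(x_I)\bigr)(K-1)f_s(x_I)
 \Bigl(\int_I\zeta\Bigr)\frac{\mathrm ds}s
\end{equation}
comes from the interaction. The term $\cR$ is the correction to the compensator
from the boundedly many gaps on which $\zeta$ is not constant.

\begin{lemma}\label{Lmain}
Under these assumptions,
\begin{equation}\label{main}
 X_t(\zeta,f-\av f)-X_{t_0}(\zeta,f_{t_0})\prec
 \begin{cases}t^{-1/2}&\text{for max-$k$},\\
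 t^{-\kappa}t_0^{\kappa-\gamma}&\text{for min-$k$}.\end{cases}
\end{equation}
For max-$k$, $\cR$ and the largest jump of the martingale are
$O_\prec(t^{-\kappa})$.
\end{lemma}

\begin{proof}
Let $e(\delta):=\max_{t_0\le s\le t}(s/t)^\kappa s^{-\delta}$. The right-hand
side of \eqref{main} is $e(\gamma)$. By \eqref{fs} and Lemma \ref{Lrate},
\[
 |\cD|\le C\int_{t_0}^t(s/t)^\kappa\Lambda_s\frac{\mathrm ds}s\prec e(\gamma).
\]
By \eqref{W} and \eqref{apriori},
\begin{align*}
 |\cR|&\le C\int_{t_0}^t(s/t)^\kappa\rho_sj_s\frac{\mathrm ds}s\prec e(2\gamma),\\
 V(\cM)&\le C\int_{t_0}^t(s/t)^{2\kappa}\rho_sj_s
 \Bigl(\int w\dd F_s\Bigr)\frac{\mathrm ds}s\prec e(\gamma)^2 .
\end{align*}
The largest jump is at most $C\sup_s(s/t)^\kappa j_s\prec e(2\gamma)$. Thus
$\cM\prec e(\gamma)$ by \eqref{BDG}. For max-$k$,
$e(2\gamma)=e(1)\le t^{-\kappa}$.
\end{proof}

Take $t_0=1$, so that $X_{t_0}(\zeta,f_{t_0})=O(t^{-\kappa})$. For max-$k$, any
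fixed $d$ and any deterministic $f$ with $|f|\le x^{-1}+x^d$, we obtain
\begin{equation}\label{LLN}
 X_t(\zeta,f)=\av f\int_0^1\zeta+O_\prec(t^{-1/2}).
\end{equation}
Indeed, \eqref{main} applies to a multiple of $f\ett\{x\le t^\eps\}$, and the
rest of $f$ is negligible by Lemmas \ref{LF} and \ref{Lmom}.

\section{Proof of Theorem \ref{Tmax}}\label{Spfmax}

We use \eqref{dec} with $t_0=1$, $f=\iota$ and deterministic $\zeta$. Write
$\cM=\cM_t(\zeta)$; this is linear in $\zeta$.

\emph{The interaction term.}
We show that
\begin{equation}\label{Dsmall}
 \cD\prec t^{-\kappa}\qquad\text{if }\int_0^1\zeta=0 .
\end{equation}
By \eqref{rate}, Taylor's formula, \eqref{apriori} and Lemma \ref{Lmod},
uniformly in $I$,
\[
 sp_s(I)-R(x_I)=x_I\psi'(F(x_I))\,(F_s-F)(x_I)+O_\prec(1/s).
\]
Hence the sum over $I$ in \eqref{D} equals
\[
 (s/t)^\kappa\bigl[X_s\bigl(\zeta,h\cdot(F_s-F)\bigr)+O_\prec(1/s)\bigr],
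\]
where $h:=(t/s)^\kappa x\,\psi'(F)\,(K-1)f_s$ is deterministic and
$|h|\le C(1+x^2)$.

The range $x>s^\eps$ is negligible by Lemma \ref{Lmom}. Cover $(0,s^\eps]$ by
$O(s^{1/3+\eps})$ disjoint intervals $B_i$ of length $s^{-1/3}$. On each of them,
replace $F_s-F$ by its value at the right endpoint. By Lemma \ref{Lmod}, the
total error is $O_\prec(s^{-2/3})$, and these values are $O_\prec(s^{-1/2})$.
Since $\int\zeta=0$, \eqref{LLN} gives $X_s(\zeta,h\ett_{B_i})\prec s^{-1/2}$ for
each $i$. As $\eps$ is arbitrary,
\[
 X_s\bigl(\zeta,h\cdot(F_s-F)\bigr)\prec s^{-2/3}+s^{1/3}s^{-1/2}s^{-1/2}
 =2s^{-2/3}.
\]
Since $\kappa<\frac23$, integration in \eqref{D} yields \eqref{Dsmall}. Together
with \eqref{ZX}, \eqref{dec} and Lemma \ref{Lmain}, this gives
\begin{equation}\label{ZM}
 t^{-1/2}Z_t(\alpha)=t^{1/2}\cM_t(\zeta_\alpha)+O_\prec(t^{1/2-\kappa}).
\end{equation}

\emph{The quadratic variation.}
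Put $\tau=\log(t/s)$. If $\zeta$ has the constant value $\zeta_I$ on $I$, then
$\E W_s(I,U)^2=\zeta_I^2s^{-2}\Sigma_\tau(x_I)$ by \eqref{Sigma}. Subtracting $x$
from $\varphi_\tau(x)$ does not change \eqref{Sigma}, so Lemma \ref{Lmax} gives
\begin{equation}\label{Sb}
 \Sigma_\tau(x)\le Ce^{-2\kappa\tau}(1+x^4).
\end{equation}
The gaps on which $\zeta$ is not constant contribute
$O_\prec(s^{-3}e^{-2\kappa\tau})$ to $\sum_Ip_s(I)\E W_s(I,U)^2$. We replace
$p_s(I)$ by $|I|\chi(x_I)$ using Lemma \ref{Lrate}, and then apply \eqref{LLN} to
$X_s(\zeta^2,\chi\Sigma_\tau)$. The result is
\[
 \sum_Ip_s(I)\E W_s(I,U)^2
 =s^{-2}\Bigl(\av{\chi\Sigma_\tau}\int_0^1\zeta^2
 +O_\prec\bigl(s^{-1/2}e^{-2\kappa\tau}\bigr)\Bigr).
\]
Multiply by $t$ and integrate over $s\in[1,t]$. Since
$\frac12<\kappa<\frac23$, we obtain
\begin{equation}\label{QV}
 tV(\cM_t(\zeta))=\sigma^2\int_0^1\zeta^2+O_\prec(t^{1-2\kappa}),
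\end{equation}
where $\sigma^2=\int_0^\infty e^\tau\av{\chi\Sigma_\tau}\dd\tau$, as in
\eqref{sigma}. This integral is finite by \eqref{Sb}. It is positive by Fatou's
lemma, because $\varphi_\tau\to1$ pointwise as $\tau\to0$, and thus
$\liminf_{\tau\to0}\Sigma_\tau\ge1$.

\emph{Convergence.}
By Lemma \ref{Lmain}, the jumps of the martingale $t^{1/2}\cM_t(\zeta)$ are
uniformly $O_\prec(t^{1/2-\kappa})$. This and \eqref{QV} give the Lindeberg
condition. The martingale central limit theorem \cite[Section VIII.3]{JS} now
yields
\[
 t^{1/2}\cM_t(\zeta)\dto N\Bigl(0,\sigma^2\int_0^1\zeta^2\Bigr).
\]
We have $\int\zeta_\alpha\zeta_{\alpha'}=\min(\alpha,\alpha')-\alpha\alpha'$. By
linearity, the finite-dimensional distributions of
$Y_n(\alpha):=n^{1/2}\cM_n(\zeta_\alpha)$ converge to those of $\sigma B$.

Let $0<\delta<\kappa-\frac12$. By \eqref{BDG} and \eqref{QV}, for every $m$,
\[
 \|Y_n(\alpha')-Y_n(\alpha)\|_m\le C\bigl(|\alpha'-\alpha|^{1/2}+n^{-\delta}\bigr).
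\]
On the grid $\{i/n\}$ this is at most $C|\alpha'-\alpha|^\delta$. By Kolmogorov's
criterion with $m>1/\delta$, the linear interpolation of $Y_n$ from this grid
converges to $\sigma B$ in $C[0,1]$. By \eqref{ZM}, so does that of
$n^{-1/2}Z_n$.

\emph{Removing the Poisson clock.}
The process $s\mapsto Z_s(\alpha)$ has jumps of size at most 1, at total rate 1.
By \eqref{LLN} and Lemma \ref{Lrate}, its drift is
\[
 \sum_I\frac{p_s(I)}{|I|}\int_I\zeta_\alpha
 =X_s(\zeta_\alpha,\chi)+O(\Lambda_s^0)\prec s^{-1/2}.
\]
Hence its oscillation over $|s-n|\le n^{2/3}$ is $O_\prec(n^{1/3})$, and the same
holds for the maximum over the grid. With probability tending to 1, the arrival
time $T_n$ lies in this range, and $S_n=Z_{T_n}$. So the interpolation of
$n^{-1/2}S_n$ also converges to $\sigma B$. Finally, for
$i/n\le\alpha\le(i+1)/n$,
\begin{equation}\label{grid}
 S_n(i/n)-1\le S_n(\alpha)\le S_n((i+1)/n)+1 .
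\end{equation}
The theorem follows. \qed

\section{Proof of Theorem \ref{Tmin}}

Let $Z_t^*:=\sup_\alpha|Z_t(\alpha)|$. Almost surely, $N_t/t\to1$ and
$N_{t+1}-N_t=O(\log t)$. It therefore suffices to show that
$\log(Z_t^*/t)/\log t\to-\kappa$ a.s.\ along the integers $t$.

\emph{Upper bound.}
By \eqref{ZX} and \eqref{main} with $t_0=1$, $Z_t(\alpha)\prec t^{1-\kappa}$
uniformly in $\alpha$. Taking the maximum over a grid, and arguing as in
\eqref{grid}, we get $Z_t^*\prec t^{1-\kappa}$. Thus
$Z_t^*/t=O(t^{-\kappa+\eps})$ a.s.\ for every $\eps>0$.

\emph{Lower bound.}
Fix a small $\eta>0$, let $\eps:=\eta\gamma/2$, and take $x_1<x_2$ as in
\eqref{lower}. Put $t_0:=t^\eta$. Among the gaps at time $t_0$, let $O_1$ be the
union of those with $x_I\le x_1$, and $O_2$ the union of those with $x_I>x_2$. By
Lemma \ref{LE} and monotonicity, $F_s\to F$ pointwise a.s. Hence
$|O_1|\to F(x_1)>0$ and $|O_2|\to G(x_2)>0$ a.s.

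Let $f=\iota$. The function $f_{t_0}$ is decreasing, so \eqref{lower} gives
\[
 \frac{X_{t_0}(\ett_{O_1},f_{t_0})}{|O_1|}
 -\frac{X_{t_0}(\ett_{O_2},f_{t_0})}{|O_2|}
 \ge c(t_0/t)^{\kappa+\eps}\ge ct^{-\kappa-\eps}t_0^\kappa .
\]
We apply \eqref{main} with $\zeta=\ett_{O_1}$ and with $\zeta=\ett_{O_2}$. The
errors are $O_\prec(t^{-\kappa-2\eps}t_0^\kappa)$, and thus a.s.\ negligible
compared with the last display. Consequently, a.s., for all large $t$,
\begin{equation}\label{big}
 \max_{i=1,2}|X_t(\ett_{O_i},\iota-1)|\ge ct^{-\kappa-\eps}.
\end{equation}

For a gap $I$ at time $t_0$, let $N_t(I)$ be the number of gaps inside $I$ at
time $t$. Then $\bigl|N_t(I)-|I|N_t\bigr|\le2Z_t^*+2$. Summing over the at most
$N_{t_0}$ gaps that make up $O_i$, we find
\[
 |X_t(\ett_{O_i},\iota-1)|
 =\Bigl|\sum_{I\subseteq O_i}\Bigl(\frac{N_t(I)}t-|I|\Bigr)\Bigr|
 \le N_{t_0}\frac{2Z_t^*+2}t+\Bigl|\frac{N_t}t-1\Bigr| .
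\]
Almost surely, $N_{t_0}\sim t^\eta$ and $N_t/t-1=O(t^{-1/3})$. Since
$\kappa<\frac18$ and $\eta$ is small, \eqref{big} now implies that
$Z_t^*/t\ge ct^{-\kappa-\eps-\eta}$ for all large $t$. Letting $\eta\to0$ along a
sequence completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABKU}
Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal,
Balanced allocations.
\emph{SIAM J. Comput.} \textbf{29} (1999), 180--200.

\bibitem{CW}
M.-F. Chen and F.-Y. Wang,
Estimation of spectral gap for elliptic operators.
\emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 1239--1267.

\bibitem{DFGR}
R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich and A. Ramdas,
The power of online thinning in reducing discrepancy.
\emph{Probab. Theory Related Fields} \textbf{174} (2019), 103--131.

\bibitem{GMM}
M. P. Gualdani, S. Mischler and C. Mouhot,
Factorization of non-symmetric operators and exponential $H$-theorem.
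\emph{M\'em. Soc. Math. Fr.} \textbf{153} (2017).

\bibitem{IKM}
A. Iksanov, K. Kolesko and M. Meiners,
Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes.
\emph{Ann. Probab.} \textbf{52} (2024), 1538--1606.

\bibitem{JS}
J. Jacod and A. N. Shiryaev,
\emph{Limit Theorems for Stochastic Processes}. 2nd ed., Springer, Berlin, 2003.

\bibitem{Janson}
S. Janson,
Asymptotics of fluctuations in Crump--Mode--Jagers processes: the lattice case.
\emph{Adv. in Appl. Probab.} \textbf{50A} (2018), 141--171.

\bibitem{JN}
S. Janson and R. Neininger,
The size of random fragmentation trees.
\emph{Probab. Theory Related Fields} \textbf{142} (2008), 399--442.

\bibitem{Junge}
M. Junge,
Choices, intervals and equidistribution.
\emph{Electron. J. Probab.} \textbf{20} (2015), no. 97.

\bibitem{KKM}
K. Kolesko, A. Ko{\l}odziejska and M. Meiners,
Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers
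processes. Preprint, 2026. arXiv:2607.22414.

\bibitem{LLP}
E. Lenglart, D. L\'epingle and M. Pratelli,
Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des
martingales. \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math.
784, Springer, 1980, 26--48.

\bibitem{MP1}
P. Maillard and E. Paquette,
Choices and intervals.
\emph{Israel J. Math.} \textbf{212} (2016), 337--384.

\bibitem{MP2}
P. Maillard and E. Paquette,
Interval fragmentations with choice: equidistribution and the evolution of
tagged fragments. Preprint, 2020. arXiv:2006.16932.

\bibitem{Mon}
P. Monmarch\'e,
On $\mathcal H^1$ and entropic convergence for contractive PDMP.
\emph{Electron. J. Probab.} \textbf{20} (2015), no. 128.

\bibitem{PvZ}
R. Pyke and W. R. van Zwet,
Weak convergence results for the Kakutani interval splitting procedure.
\emph{Ann. Probab.} \textbf{32} (2004), 380--423.

\end{thebibliography}

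\end{document}
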